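\documentclass[12pt]{iopart}
\usepackage{times}
\usepackage{bm}

\begin{document}

\title{Yield and Upper Limit of Monopolar Optical Spin Orientation in Semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin $s$ given to conduction electrons per photon of Drude-like absorption is derived in the eight-band Kane model. For weak central scatterers it is found in closed form at arbitrary photon energy, electron energy, band gap and spin-orbit splitting. It is shown that ordinary electrostatic scattering suffices for the orientation. Near the band edge $s$ is then independent of the scattering potential, the temperature and the carrier density, and under Elliott-Yafet relaxation the stationary spin contains no spin-orbit constant. For InSb at 10.6~$\mu$m the theory gives $s\approx0.035$. Central scatterers of any strength obey $|s|\le1/2$. This limit, twice the interband value, is reached by slow electrons at a zero of the spin-conserving amplitude below the gap. Interference with intraband intermediate states multiplies the known bulk acoustic-phonon rate by $2/5$ and cancels the known rates for quantum wells (QWs) at normal incidence.
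\end{abstract}

\section{Introduction}

Circularly polarized light passes part of its angular momentum to electron spins. At the fundamental edge of a zinc-blende semiconductor the selection rules fix this part at $1/4$ per photon, in units of $\hbar$~\cite{Meier}. Tarasenko {\it et al.}~\cite{source} found that free-carrier absorption in $n$-type material also orients spins, and called the effect monopolar (see also~\cite{TI02,IT04}). Their theory rests on scattering that couples the conduction band directly to the valence band. It is of lowest order in the ratio of the photon energy to the gap, assumes slow initial electrons, and gives about $10^{-6}$ per photon in GaAs at 10~meV.

Spin-flip scattering within the conduction band was later included in the transition amplitude, which was applied to pure spin currents and to orientation by linearly polarized light in QWs~\cite{TI05,T06}. The light-induced spin has also been calculated for uniform~\cite{Edelstein,Hasan} and random~\cite{Dugaev} Rashba coupling, and for a disordered metal to first order in the spin-orbit interaction~\cite{Taguchi}. The spin-summed free-carrier absorption has long been treated in the Kane model~\cite{Haga}. To our knowledge, however, the monopolar yield has not been found beyond the parabolic approximation, and it is not known how large it can be.

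Here we answer both questions for bulk semiconductors. We first derive the limit $|s|\le1/2$ from symmetry. We then sum over all intermediate states of the Kane model, obtain $s$ in closed form and show that the limit is sharp. Near the band edge the result becomes a universal law for scattering by charged impurities and polar phonons. The same amplitude corrects the bulk and QW formulas printed in~\cite{source,TI02}. The longer account~\cite{IT04} was not available for comparison, and no priority over it is claimed for these two corrections.

\section{Monopolar spin yield in bulk semiconductors}

\subsection{Spin per photon and its upper limit}

Consider a spin-degenerate conduction band with an unpolarized isotropic distribution $f(E)$ that decreases with energy. The light is weak, its frequency $\omega$ is large compared with the scattering rate, and $\hbar\omega$ is below the gap $E_g$. The amplitude of an indirect transition $\bm{k}\to\bm{k}'$ is a matrix in the spin indices,
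\begin{equation}
\hat M=M_0+\bm{\sigma}\cdot\bm{M}\:.
\end{equation}
Such transitions, net of the reverse ones, add $\hat M\hat M^\dagger$ to the density matrix at $\bm{k}'$ and remove $\hat M^\dagger\hat M$ from that at $\bm{k}$, with one and the same positive weight. For elastic scattering the weight is $(2\pi/\hbar)[f(E)-f(E')]\delta(E'-E-\hbar\omega)$. For phonons it contains the usual occupation numbers. Since $\mathrm{Tr}\,\hat M\hat M^\dagger=2(|M_0|^2+|\bm{M}|^2)$ and $\frac12\mathrm{Tr}\,\bm{\sigma}[\hat M,\hat M^\dagger]=2i\bm{M}\times\bm{M}^*$, the spin generation rate is
\begin{equation}\label{def}
\dot{\bm{S}}=s\,\frac{KI}{\hbar\omega}\,P_{circ}\,\hat{\bm{e}}\:,\qquad
s\,P_{circ}\,\hat{\bm{e}}=\frac{\langle i\bm{M}\times\bm{M}^*\rangle}{\langle|M_0|^2+|\bm{M}|^2\rangle}\:.
\end{equation}
Here $K$ is the absorption coefficient, $I$ is the intensity, and the brackets denote the weighted sum over transitions. The unit polarization vector $\bm{e}$, the helicity $P_{circ}$ and the propagation direction $\hat{\bm{e}}$ are related by $i\bm{e}\times\bm{e}^*=P_{circ}\hat{\bm{e}}$. As in~\cite{source}, $\dot{\bm{S}}$ counts real absorption events. The light shift of the spin levels~\cite{Pershan} is a separate, nondissipative effect, which displaces the value towards which the spin relaxes.

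Equation~(\ref{def}) also holds beyond the Born approximation. For dilute static centres of finite range, let ${\cal S}_n$ be the scattering matrix for arrival at the energy $E$ after absorption of $n$ photons. The outgoing electrons have the distribution $\sum_nf(E-n\hbar\omega){\cal S}_n{\cal S}_n^\dagger$, and unitarity gives $\sum_n{\cal S}_n{\cal S}_n^\dagger=1$~\cite{Moskalets}. To first order in $I$ the distribution therefore changes by
\begin{equation}
\sum_{n=\pm1}[f(E-n\hbar\omega)-f(E)]\,{\cal S}_n{\cal S}_n^\dagger\:.
\end{equation}
The matrices ${\cal S}_{\pm1}$ equal $-2\pi i$ times the electron-photon matrix elements between exact scattering states. The product ${\cal S}_n{\cal S}_n^\dagger$ does not depend on the basis in the initial energy shell. We may thus label the states of both shells by the outgoing wavevector and spin. This gives Eq.~(\ref{def}), with $\hat M$ the exact matrix element between these states.

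Now let the band and the centres be invariant under rotations and reflections. Put $\bm{\rho}=\bm{k}'\times\bm{k}=\rho\bm{\nu}$, where $\bm{\nu}$ is the unit normal to the scattering plane. Reflection in this plane leaves $\bm{k}$ and $\bm{k}'$ unchanged. The vector $\bm{e}$ is polar and $\bm{M}$ is axial, so the in-plane part of $\bm{e}$ can produce only the normal part of $\bm{M}$, and vice versa. Hence
\begin{equation}\label{form}
M_0=\bm{d}\cdot\bm{e}\:,\qquad
\bm{M}=i\,[\,\bm{\nu}\,(\bm{u}\cdot\bm{e})+\bm{w}\,(\bm{\nu}\cdot\bm{e})\,]\:,
\end{equation}
where $\bm{d}$, $\bm{u}$ and $\bm{w}$ lie in the plane and rotate together with $\bm{k}$ and $\bm{k}'$. Averaging over these rotations turns $|M_0|^2+|\bm{M}|^2$ into $(|\bm{d}|^2+|\bm{u}|^2+|\bm{w}|^2)/3$. The vector product is
\begin{equation}
\fl \bm{M}\times\bm{M}^*=(\bm{\nu}\times\bm{w}^*)(\bm{u}\cdot\bm{e})(\bm{\nu}\cdot\bm{e}^*)
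+(\bm{w}\times\bm{\nu})(\bm{\nu}\cdot\bm{e})(\bm{u}^*\cdot\bm{e}^*)
+(\bm{w}\times\bm{w}^*)|\bm{\nu}\cdot\bm{e}|^2 .
\end{equation}
For three rigidly rotated vectors, the average of $\bm{A}(\bm{B}\cdot\bm{e})(\bm{C}\cdot\bm{e}^*)$ is $\frac16[\bm{A}\cdot(\bm{B}\times\bm{C})]\,\bm{e}\times\bm{e}^*$. The three terms above thus give $\frac16\bm{e}\times\bm{e}^*$ multiplied by $-\bm{u}\cdot\bm{w}^*$, $-\bm{u}^*\cdot\bm{w}$ and zero. As $2|\bm{u}\cdot\bm{w}^*|\le|\bm{u}|^2+|\bm{w}|^2$, we obtain
\begin{equation}\label{bound}
s=-\frac{\langle\mathrm{Re}\,\bm{u}\cdot\bm{w}^*\rangle}{\langle|\bm{d}|^2+|\bm{u}|^2+|\bm{w}|^2\rangle}\:,
\qquad |s|\le\frac12\:.
\end{equation}
The bound holds for any strength of the centres and of the spin-orbit interaction. The value $s=1/2$ requires $\bm{d}=0$ and $\bm{u}=-\bm{w}$.

\subsection{Compound matrix element in the Kane model}

In the Kane model~\cite{Kane} the wave function consists of a conduction band spinor and a vector of three valence band spinors. We omit remote bands, and with them the $k^3$ spin splitting. The Hamiltonian and the Fourier component of the scattering potential at $\bm{q}=\bm{k}'-\bm{k}$ are
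\begin{equation}
H(\bm{k})=\left(\begin{array}{cc}0&P\bm{k}\cdot\\ P\bm{k}&H_v\end{array}\right),\qquad
U=\left(\begin{array}{cc}V_c&-i\bm{W}\cdot\\ i\bm{W}&V_v\end{array}\right).
\end{equation}
Here $P$ is the Kane parameter, $V_c$ and $V_v$ shift the two band edges, and $\bm{W}$ is the interband coupling used in~\cite{source}. An electrostatic potential has $V_c=V_v$ and $\bm{W}=0$.

The projector on the split-off band $\Gamma_7$ is $\Pi_{ij}=\sigma_i\sigma_j/3$, so that
\begin{equation}
G(E)\equiv(E-H_v)^{-1}=\frac{1-\Pi}{E+E_g}+\frac{\Pi}{E+E_g+\Delta_{so}}\:,
\end{equation}
where $\Delta_{so}$ is the spin-orbit splitting. For any vectors $\bm{x}$ and $\bm{y}$ it follows that
\begin{eqnarray}
P^2\,\bm{x}\cdot G\bm{y}=\alpha\,\bm{x}\cdot\bm{y}-i\beta\,\bm{\sigma}\cdot(\bm{x}\times\bm{y})\:,\nonumber\\
P^2\,\bm{x}\cdot G^2\bm{y}=\mu\,\bm{x}\cdot\bm{y}-i\lambda\,\bm{\sigma}\cdot(\bm{x}\times\bm{y})\:,\label{G}
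\end{eqnarray}
with $\mu=-d\alpha/dE$, $\lambda=-d\beta/dE$ and
\begin{equation}
\fl \alpha=\frac{P^2}{3}\left(\frac{2}{E+E_g}+\frac{1}{E+E_g+\Delta_{so}}\right),\quad
\beta=\frac{P^2}{3}\left(\frac{1}{E+E_g}-\frac{1}{E+E_g+\Delta_{so}}\right).
\end{equation}
The conduction band states are $|\bm{k}\rangle=N(\chi,\,PG(E)\bm{k}\chi)$, with $E=\alpha(E)k^2$ and $N^{-2}=1+\mu k^2$. By the electron spin we mean that of the spinor $\chi$. It is conserved in free flight and becomes the true spin at the band bottom.

Up to a constant factor, which drops out of $s$, the electron-photon interaction is $R=\bm{e}\cdot\partial H/\partial\bm{k}$. To first order in $U$, the sum over all intermediate states is
\begin{equation}\label{second}
\hat M=\langle\bm{k}'|\,U\,[E_+-H(\bm{k})]^{-1}R+R\,[E_--H(\bm{k}')]^{-1}U\,|\bm{k}\rangle\:.
\end{equation}
Here $E_+=E+\hbar\omega$ and $E_-=E'-\hbar\omega$, which allows for inelastic scattering.

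To evaluate the first term we solve $[E_+-H(\bm{k})]\Psi=R|\bm{k}\rangle$. The lower row gives $\Psi=N(\psi\chi,\,PG(E_+)(\bm{k}\psi+\bm{e})\chi)$, and the upper row then determines the $2\times2$ matrix $\psi$. The second term is treated in the same way from the left, with a matrix $\psi'$. The two matrices are
\begin{equation}\label{psi}
\psi=\frac{F(E,E_+;\bm{k})}{E_+-\alpha(E_+)k^2}\:,\qquad
\psi'=\frac{F(E_-,E';\bm{k}')}{E_--\alpha(E_-)k'^2}\:,
\end{equation}
where
\begin{eqnarray}
F(E_a,E_b;\bm{k})&=&P^2[\bm{e}\cdot G(E_a)\bm{k}+\bm{k}\cdot G(E_b)\bm{e}]\nonumber\\
&=&[\alpha(E_a)+\alpha(E_b)]\,\bm{e}\cdot\bm{k}-i[\beta(E_a)-\beta(E_b)]\,\bm{\sigma}\cdot(\bm{e}\times\bm{k})\:.
\end{eqnarray}
Substitution into Eq.~(\ref{second}) yields
\begin{eqnarray}
\fl \frac{\hat M}{NN'}=\Gamma(E',E_+)\,\psi+\psi'\,\Gamma(E_-,E)
+V_vP^2[\bm{k}'\cdot G(E')G(E_+)\bm{e}+\bm{e}\cdot G(E_-)G(E)\bm{k}]\nonumber\\
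+\,iP[\bm{e}\cdot G(E_-)\bm{W}-\bm{W}\cdot G(E_+)\bm{e}]\:,\label{M}
\end{eqnarray}
with the scattering vertex
\begin{equation}\label{vertex}
\fl \Gamma(E_b,E_a)=V_c+V_vP^2\,\bm{k}'\cdot G(E_b)G(E_a)\bm{k}
+iP[\bm{k}'\cdot G(E_b)\bm{W}-\bm{W}\cdot G(E_a)\bm{k}]\:.
\end{equation}
No expansion in $1/E_g$ or $\Delta_{so}$ has been made. Only the last bracket of Eq.~(\ref{M}), which we call the contact term, was kept as a source of spin in~\cite{source}.

\subsection{Elastic scattering at arbitrary energies}

For static central defects that shift the band edges, $\bm{W}=0$ and $V_c(q)$, $V_v(q)$ are real. In addition $E_+=E'$ and $E_-=E$. A prime will mark functions taken at $E'=E+\hbar\omega$. With $\delta=k'^2-k^2$, the denominators in Eq.~(\ref{psi}) are $\alpha'\delta$ and $-\alpha\delta$. We introduce $\alpha_+=\alpha+\alpha'$, $\beta_-=\beta-\beta'$ and
\begin{equation}
\fl \xi=\frac{V_c+V_v\mu\,\bm{k}\cdot\bm{k}'}{\alpha\delta}\:,\quad
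\xi'=\frac{V_c+V_v\mu'\,\bm{k}\cdot\bm{k}'}{\alpha'\delta}\:,\quad
\zeta=\frac{V_v\lambda}{\alpha\delta}\:,\quad
\zeta'=\frac{V_v\lambda'}{\alpha'\delta}\:.
\end{equation}
Then Eq.~(\ref{M}) becomes
\begin{eqnarray}
\fl \frac{\hat M}{NN'}=(\xi'-i\zeta'\bm{\sigma}\cdot\bm{\rho})\,F(E,E';\bm{k})
-F(E,E';\bm{k}')\,(\xi-i\zeta\bm{\sigma}\cdot\bm{\rho})\nonumber\\
+\,V_v[\,\bm{e}\cdot(\mu'\bm{k}'+\mu\bm{k})+i\bm{\sigma}\cdot(\bm{e}\times(\lambda'\bm{k}'-\lambda\bm{k}))\,]\:.
\end{eqnarray}
Since $\bm{\rho}$ is normal to both wavevectors, the products of Pauli matrices are
\begin{eqnarray}
(\bm{\sigma}\cdot\bm{\rho})\,\bm{\sigma}\cdot(\bm{e}\times\bm{k})=\bm{e}\cdot(\bm{k}\times\bm{\rho})-i(\bm{\sigma}\cdot\bm{k})(\bm{e}\cdot\bm{\rho})\:,\nonumber\\
\bm{\sigma}\cdot(\bm{e}\times\bm{k}')\,(\bm{\sigma}\cdot\bm{\rho})=\bm{e}\cdot(\bm{k}'\times\bm{\rho})+i(\bm{\sigma}\cdot\bm{k}')(\bm{e}\cdot\bm{\rho})\:.
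\end{eqnarray}
Collecting terms, we arrive at the form~(\ref{form}). Apart from the factor $NN'$, the three vectors are
\begin{eqnarray}
\bm{d}=\alpha_+(\xi'\bm{k}-\xi\bm{k}')+V_v(\mu'\bm{k}'+\mu\bm{k})+\beta_-(\zeta\bm{k}'-\zeta'\bm{k})\times\bm{\rho}\:,\nonumber\\
\bm{u}=\bm{p}\times\bm{\nu}+\rho\,\alpha_+(\zeta\bm{k}'-\zeta'\bm{k})\:,\nonumber\\
\bm{w}=-\bm{p}\times\bm{\nu}+\rho\,\beta_-(\zeta\bm{k}'+\zeta'\bm{k})\:,\label{duw}
\end{eqnarray}
where $\bm{p}=(\beta_-\xi+V_v\lambda')\bm{k}'-(\beta_-\xi'+V_v\lambda)\bm{k}$. Equations~(\ref{bound}) and~(\ref{duw}) give the yield for arbitrary band parameters and electron statistics. The brackets in Eq.~(\ref{bound}) reduce to an integral over $E$ and the cosine of the scattering angle, with the weight $N^2N'^2g(E)g(E')[f(E)-f(E')]$, where $g$ is the density of states.

For slow initial electrons, the case treated in~\cite{source}, no integration is left. At $k\to0$ we have $\rho=0$ and $\delta=k'^2=\hbar\omega/\alpha'$. Thus $\bm{d}=-a\bm{k}'/k'^2$, $\bm{p}=b\bm{k}'/k'^2$ and $\bm{u}=-\bm{w}=\bm{p}\times\bm{\nu}$, so that
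\begin{equation}\label{slow}
\fl s=\frac{b^2}{a^2+2b^2}\:,\qquad
a=V_c\left(1+\frac{\alpha'}{\alpha}\right)-V_v\frac{\hbar\omega\mu'}{\alpha'}\:,\qquad
b=V_c\frac{\beta-\beta'}{\alpha}+V_v\frac{\hbar\omega\lambda'}{\alpha'}\:.
\end{equation}
Unprimed functions are taken here at $E=0$ and primed ones at $\hbar\omega$. For $\Delta_{so}\gg E_g$ one has $\alpha=2\beta\propto(E+E_g)^{-1}$. With $x=\hbar\omega/E_g$ this gives
\begin{equation}\label{twoband}
a=\frac{(2+x)V_c-xV_v}{1+x}\:,\qquad b=\frac{x\,(V_c+V_v)}{2(1+x)}\:.
\end{equation}

For electrostatic scattering the potential cancels from Eq.~(\ref{slow}), and the yield is a property of the band structure alone. In particular, for $\Delta_{so}\gg E_g$,
\begin{equation}
s=\frac{x^2}{4+2x^2}\:,
\end{equation}
which rises to $1/6$ at the fundamental edge. As an example, take the CO$_2$ laser line $\hbar\omega=117$~meV. For InSb ($E_g=0.235$~eV, $\Delta_{so}=0.81$~eV) Eq.~(\ref{slow}) gives $a=1.39V_c$, $b=0.270V_c$ and $s\approx0.035$. For a HgCdTe alloy with $E_g=0.13$~eV and $\Delta_{so}=1$~eV it gives $a=1.11V_c$, $b=0.426V_c$ and $s\approx0.11$.

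For defects that act mainly on the valence band the two terms in $a$ can cancel. At any $\Delta_{so}>0$ and any $\hbar\omega<E_g$,
\begin{equation}\label{sharp}
s=\frac12\qquad\mbox{for}\qquad\frac{V_v}{V_c}=\frac{\alpha'(\alpha+\alpha')}{\alpha\,\mu'\,\hbar\omega}\:.
\end{equation}
Indeed, $a$ vanishes at this positive ratio, while $b\ne0$ because $\beta>\beta'$ and $\lambda'>0$. The bound~(\ref{bound}) therefore {\it cannot be improved}, even below the gap. In the limit~(\ref{twoband}) the zero lies at $x=2V_c/(V_v-V_c)$, which is below the gap for $V_v/V_c>3$. This is an intraband analogue of the Fano effect near a Cooper minimum in atomic photoionization~\cite{Fano}. Absorption by these defects is weak at the zero, so in a real sample other scatterers and the finite initial energy will lower the peak.

\subsection{Transitions near the band edge}

We now allow inelastic scattering and take all energies small compared with $E_g$. The functions $\alpha=\hbar^2/2m^*$, $\beta$ and $\lambda$ are taken at $E=0$. To leading order in $1/E_g$, Eqs.~(\ref{psi}) and~(\ref{vertex}) give
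\begin{eqnarray}
\psi=\frac{\hbar\,\bm{e}\cdot\bm{k}}{m^*\omega}-i\lambda\bm{\sigma}\cdot(\bm{e}\times\bm{k})\:,\qquad
\psi'=-\frac{\hbar\,\bm{e}\cdot\bm{k}'}{m^*\omega}+i\lambda\bm{\sigma}\cdot(\bm{e}\times\bm{k}')\:,\nonumber\\
\Gamma=V_c-i\lambda V_v\,\bm{\sigma}\cdot(\bm{q}\times\bar{\bm{k}})+\frac{2\beta}{P}\,\bm{\sigma}\cdot(\bar{\bm{k}}\times\bm{W})\:,\label{lowvertex}
\end{eqnarray}
where $\bar{\bm{k}}=(\bm{k}+\bm{k}')/2$. The amplitude~(\ref{M}) reduces to
\begin{equation}\label{low}
M_0=-V_c\frac{\hbar\,\bm{e}\cdot\bm{q}}{m^*\omega}\:,\qquad
\bm{M}=-i\lambda\,\bm{q}\times(V_c\bm{e}+V_v\tilde{\bm{e}})+\frac{2\beta}{P}\,\tilde{\bm{e}}\times\bm{W}\:,
\end{equation}
\begin{equation}\label{etilde}
\tilde{\bm{e}}=\bm{e}-\bar{\bm{k}}\,\frac{\hbar\,\bm{e}\cdot\bm{q}}{m^*\omega}\:.
\end{equation}
The part containing $\bm{W}$ agrees with the amplitude of~\cite{TI05,T06}. The second term in $\tilde{\bm{e}}$ comes from intermediate states in the conduction band. It produces no spin by itself, but it interferes with the first term.

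Consider first electrostatic scattering, $V_c=V_v=V(\bm{q})$. This covers ionized impurities as well as polar optical and piezoelectric phonons. The sum $\bm{e}+\tilde{\bm{e}}$ then contains $\bm{e}$ twice, a doubling familiar from the side-jump theory of the anomalous Hall effect~\cite{Nozieres}. From Eq.~(\ref{low}),
\begin{equation}
\bm{M}\times\bm{M}^*=\lambda^2|V|^2\,\bm{q}\,\{\bm{q}\cdot[(\bm{e}+\tilde{\bm{e}})\times(\bm{e}+\tilde{\bm{e}})^*]\}\:.
\end{equation}
The expression in braces equals $4\bm{q}\cdot(\bm{e}\times\bm{e}^*)$ plus terms linear in the component of $\bar{\bm{k}}$ normal to $\bm{q}$. The energies $E$ and $E'$, and hence the weights, do not change when $\bar{\bm{k}}$ is rotated about $\bm{q}$. The linear terms therefore average to zero. In a cubic crystal we are left with
\begin{equation}
\fl \langle i\bm{M}\times\bm{M}^*\rangle=\frac43\lambda^2\langle|V|^2q^2\rangle P_{circ}\hat{\bm{e}}\:,\qquad
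\langle|M_0|^2\rangle=\frac13\left(\frac{\hbar}{m^*\omega}\right)^2\langle|V|^2q^2\rangle\:.
\end{equation}
The term $|\bm{M}|^2$ in the absorption is of higher order. The common average cancels, and
\begin{equation}\label{universal}
s=\left(\frac{\hbar\omega\lambda}{\alpha}\right)^2
=\left[\frac{\hbar\omega\,\Delta_{so}(2E_g+\Delta_{so})}{E_g(E_g+\Delta_{so})(3E_g+2\Delta_{so})}\right]^2.
\end{equation}
This law holds for any mixture of the electrostatic mechanisms, at any temperature and degeneracy, and for any ratio of $\hbar\omega$ to the electron energy. It gives the spin generation rate directly from the measured absorption coefficient. For GaAs at 10~meV, $s\approx6\times10^{-7}$.

Consider next the mechanism of~\cite{source}, with slow initial electrons and quasi-elastic scattering by three acoustic branches of equal velocity. The term containing $\bm{W}$ is now the leading one in $1/E_g$. For a phonon with direction $\bm{n}=\bm{q}/q$ and polarization $\bm{t}$ we have, up to a common factor,
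\begin{equation}
V_c=\Xi_c\,\bm{t}\cdot\bm{n}\:,\qquad W_x=\Xi_{cv}(n_yt_z+n_zt_y)/2\:,
\end{equation}
with cyclic permutations for $W_y$ and $W_z$. Here $\Xi_c$ and $\Xi_{cv}$ are the intraband and interband deformation potentials.

At $k=0$ one has $q^2=\hbar\omega/\alpha$ and $\tilde{\bm{e}}=\bm{e}-\bm{n}(\bm{n}\cdot\bm{e})$, so that $\tilde{\bm{e}}\times\tilde{\bm{e}}^*=\bm{n}[\bm{n}\cdot(\bm{e}\times\bm{e}^*)]$. Using $(\tilde{\bm{e}}\times\bm{W})\times(\tilde{\bm{e}}^*\times\bm{W})=\bm{W}[\bm{W}\cdot(\tilde{\bm{e}}\times\tilde{\bm{e}}^*)]$ and cubic symmetry, we get
\begin{equation}\label{Wn}
s=\frac{\hbar\omega\beta^2}{\alpha P^2}\,\frac{\langle(\bm{W}\cdot\bm{n})^2\rangle}{\langle V_c^2\rangle}\:.
\end{equation}
The sum over branches gives $\Xi_c^2$ for $V_c^2$ and $\Xi_{cv}^2(n_x^2n_y^2+n_y^2n_z^2+n_z^2n_x^2)$ for $(\bm{W}\cdot\bm{n})^2$. The angular average of the latter is $\Xi_{cv}^2/5$. Hence
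\begin{equation}\label{phonon}
s=\frac1{15}\,\frac{\Xi_{cv}^2}{\Xi_c^2}\,\frac{\hbar\omega\,\Delta_{so}^2}{E_g(E_g+\Delta_{so})(3E_g+2\Delta_{so})}\:.
\end{equation}

If only the contact term is kept, $(\bm{W}\cdot\bm{n})^2$ in Eq.~(\ref{Wn}) is replaced by $W^2$, whose sum over branches is $\Xi_{cv}^2/2$. This reproduces Eq.~(3) of~\cite{source}, with its coefficient $1/6$. The interference thus multiplies that result by $2/5$. With $\Xi_{cv}^2/\Xi_c^2=0.1$, which matches the GaAs estimate of~\cite{source}, Eq.~(\ref{phonon}) gives about $10^{-3}$ for the InSb example above. This is far below the electrostatic yield, and it applies only to the part of the absorption assisted by the deformation potential.

\subsection{Stationary spin polarization}

The scattering that generates the spin also relaxes it, by the Elliott-Yafet mechanism~\cite{Elliott}. Let this be the dominant relaxation channel. We take a degenerate gas with $\hbar\omega\ll E_F\ll E_g$ and elastic electrostatic scattering. We also assume that spin-conserving collisions keep the distribution of the Fermi form, with a spin-dependent chemical potential.

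According to Eq.~(\ref{lowvertex}), scattering through an angle $\theta$ rotates the spin about $\bm{\nu}$ by $\phi=2\lambda k_F^2\sin\theta$. On averaging over $\bm{\nu}$, a fraction $\phi^2/3$ of the mean spin is lost. The spin relaxation rate is therefore $1/\tau_s=8\lambda^2k_F^4/9\tau_2$, where $1/\tau_2$ is the scattering rate weighted by $\frac32\sin^2\theta$. With Eq.~(\ref{universal}) and $E_F=\alpha k_F^2$, the stationary spin density is
\begin{equation}\label{stationary}
\bm{S}=\tau_s\dot{\bm{S}}=\frac98\,\frac{\hbar\omega\,\tau_2}{E_F^2}\,K\,I\,P_{circ}\,\hat{\bm{e}}\:.
\end{equation}
It contains {\it no} spin-orbit constant. A small $\Delta_{so}$ lengthens the time needed to reach the stationary state but does not lower the polarization. A similar compensation between source and relaxation occurs in Rashba metals~\cite{Hasan}.

Two effects of first order in $\lambda$ have been left out. One is the light shift, whose relative contribution we estimate as $\lambda k_F^2$. The other is unequal heating of the two spin species by the cross terms $M_0^*\bm{M}+\mbox{c.c.}$ Its relative contribution is of order $\lambda k_F^2\tau_\varepsilon/\tau_2$, where $\tau_\varepsilon$ is the thermalization time. Both vanish as $\Delta_{so}\to0$.

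\section{Monopolar spin yield in QWs}

\subsection{Normal incidence}

We use the same approximations as~\cite{source}: a parabolic subband $e1$ without spin splitting, and $\hbar\omega$ far below the subband separation $\Delta E$. The spin-dependent part of the scattering amplitude has the form $\sum_{ij}\Lambda_{ij}(\bm{q})\sigma_i\bar k_j$, with in-plane wavevectors~\cite{T06}. This includes the last term of the vertex~(\ref{lowvertex}) averaged over the subband envelope, whose part containing $k_z$ vanishes for a real envelope. It also includes a random Rashba coupling~\cite{Dugaev}.

An in-plane field does not connect different subbands in this model. The contact term, obtained by the minimal substitution in $\bar{\bm{k}}$, and the intermediate states in $e1$ together give $M_i=\sum_j\Lambda_{ij}\tilde e_j$~\cite{T06}, with $\tilde{\bm{e}}$ defined by Eq.~(\ref{etilde}).

The map $\bm{e}\to\tilde{\bm{e}}$ is a real $2\times2$ matrix with the determinant $1-\hbar\,\bm{q}\cdot\bar{\bm{k}}/m^*\omega$. The symmetric part of $\tilde e_i\tilde e_j^*$ does not depend on the helicity, and the antisymmetric part is multiplied by this determinant. Since $\hbar^2\bm{q}\cdot\bar{\bm{k}}/m^*=E'-E$, we obtain
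\begin{equation}\label{QW}
\tilde{\bm{e}}\times\tilde{\bm{e}}^*=\left(1-\frac{E'-E}{\hbar\omega}\right)\bm{e}\times\bm{e}^*
=\pm\frac{\Omega}{\omega}\,\bm{e}\times\bm{e}^*\:.
\end{equation}
Here $\hbar\Omega$ is the phonon energy, and the upper and lower signs refer to phonon emission and absorption. The helicity-dependent spin generated in each transition is thus the contact-term value multiplied by $\pm\Omega/\omega$. For elastic scattering it {\it vanishes identically}, for any initial energy and any correlation function of the disorder.

For comparison, the contact term alone gives $s=2\hbar\omega\beta^2W_z^2/(\alpha P^2V_c^2)$ for slow electrons and short-range defects. This is the normal-incidence part of Eq.~(7) of~\cite{source}. By Eq.~(\ref{QW}) it is cancelled exactly. The same is true of the normal-incidence part of the acoustic-phonon rate, Eq.~(5) of~\cite{source}, in the quasi-elastic approximation used there.

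\subsection{Oblique incidence}

At oblique incidence the field has a component along the growth axis $z$. A uniform vector potential along $z$ can be removed by a gauge transformation, which leaves the dipole coupling. The corresponding amplitude is then proportional to
\begin{equation}
\hbar\omega\,e_z\sum_{n\ne1}\left(\frac{\Gamma_{1n}z_{n1}}{\varepsilon_1-\varepsilon_n+\hbar\omega}
+\frac{z_{1n}\Gamma_{n1}}{\varepsilon_1-\varepsilon_n-\hbar\omega}\right),
\end{equation}
where $\varepsilon_n$ are the subband energies and $\Gamma_{1n}$ are the intersubband scattering amplitudes. This expression tends to zero with $\hbar\omega/\Delta E$, whereas the contact term stays finite. The contact term is therefore cancelled at leading order by intermediate states in the higher subbands. The in-plane spin generation requires the component $e_z$, so it is small in the same parameter.

These cancellations do not call into question the photocurrents observed in~\cite{source}. They imply that intra-subband orientation in those samples has another origin, such as inelastic scattering or the spin splitting of the subband~\cite{Edelstein,Hasan}.

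\section{Summary}

To summarize, the yield of monopolar optical orientation by weak central scatterers is given by Eqs.~(\ref{bound}) and~(\ref{duw}) for all parameters of the Kane model. Interband scattering is not needed. Electrostatic potentials orient the spins with a yield that is universal near the band edge, Eq.~(\ref{universal}), and is predicted to reach $0.03$--$0.1$ in narrow-gap materials in the mid-infrared. Under Elliott-Yafet relaxation the resulting stationary spin is independent of $\Delta_{so}$. Central scatterers of any strength cannot give more than $1/2$ per photon, and this value is attained below the gap under the condition~(\ref{sharp}). Intermediate states in the conduction band reduce the bulk acoustic-phonon rate and cancel the elastic rate in QWs at normal incidence. Remote bands and electron-electron interaction may provide further channels of orientation, which have not been considered here.

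\section*{References}

\begin{thebibliography}{20}

\bibitem{Meier} {\it Optical Orientation}, edited by F.~Meier and B.P.~Zakharchenya (Elsevier, Amsterdam 1984).

\bibitem{source} S.A.~Tarasenko, E.L.~Ivchenko, V.V.~Bel'kov, S.D.~Ganichev, D.~Schowalter, P.~Schneider, M.~Sollinger, W.~Prettl, V.M.~Ustinov, A.E.~Zhukov, and L.E.~Vorobjev, arXiv:cond-mat/0301393 (2003).

\bibitem{TI02} S.A.~Tarasenko and E.L.~Ivchenko, arXiv:cond-mat/0202471 (2002).

\bibitem{IT04} E.L.~Ivchenko and S.A.~Tarasenko, JETP {\bf 99}, 379 (2004).

\bibitem{TI05} S.A.~Tarasenko and E.L.~Ivchenko, JETP Lett. {\bf 81}, 231 (2005).

\bibitem{T06} S.A.~Tarasenko, Phys. Rev. B {\bf 73}, 115317 (2006); arXiv:cond-mat/0602410, Eqs.~(1), (4), (5) and (9).

\bibitem{Edelstein} V.M.~Edelstein, Phys. Rev. Lett. {\bf 80}, 5766 (1998).

\bibitem{Hasan} J.~Hasan, M.~Dzero, and C.~Setty, arXiv:2603.13187 (2026).

\bibitem{Dugaev} V.K.~Dugaev, E.Ya.~Sherman, V.I.~Ivanov, and J.~Barna\'s, Phys. Rev. B {\bf 80}, 081301 (2009).

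\bibitem{Taguchi} K.~Taguchi and G.~Tatara, arXiv:1108.4522 (2011).

\bibitem{Haga} E.~Haga and H.~Kimura, J. Phys. Soc. Jpn. {\bf 18}, 777 (1963).

\bibitem{Pershan} P.S.~Pershan, J.P.~van der Ziel, and L.D.~Malmstrom, Phys. Rev. {\bf 143}, 574 (1966).

\bibitem{Moskalets} M.~Moskalets and M.~B\"uttiker, Phys. Rev. B {\bf 66}, 205320 (2002).

\bibitem{Kane} E.O.~Kane, J. Phys. Chem. Solids {\bf 1}, 249 (1957).

\bibitem{Fano} U.~Fano, Phys. Rev. {\bf 178}, 131 (1969).

\bibitem{Nozieres} P.~Nozi\`eres and C.~Lewiner, J. Phys. (Paris) {\bf 34}, 901 (1973).

\bibitem{Elliott} R.J.~Elliott, Phys. Rev. {\bf 96}, 266 (1954); Y.~Yafet, Solid State Phys. {\bf 14}, 1 (1963).

\end{thebibliography}
\end{document}
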